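# The domain Markov property characterises fractional Gaussian fields of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Powell and Ray asked which properties characterise the fractional Gaussian field of order $s$. We answer this for every real $s$ and every dimension $d$. For $s\notin\mathbb Z$, the domain Markov property with scaling suffices, with no moment assumption and no boundary condition. For a positive integer $s$ one needs in addition tails of order $o(t^{-2d/(d+2s)})$, and this is sharp. The remaining integers need a similar tail condition. We also remove all moment assumptions from the characterisations of the Gaussian free field due to Berestycki–Powell–Ray and Aru–Powell.

## 1. Introduction

### 1.1 The problem and previous results

The fractional Gaussian field $\mathrm{FGF}_s$ is formally $(-\Delta)^{-s/2}$ applied to white noise. The family contains the Gaussian free field (GFF, $s=1$), the membrane model ($s=2$), the log-correlated field ($s=d/2$) and fractional Brownian motion. Inside a subdomain, the field is the independent sum of a zero-boundary field and an $s$-harmonic one [LSSW]. Berestycki, Powell and Ray asked for a characterisation of these fields [BPR1, Problem 6.5].

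To my knowledge, the best previous results are the following.

- For $s=1$, $d=2$, conformal invariance, the domain Markov property and zero boundary conditions characterise the GFF under fourth moments [BPR1], and under $1+\varepsilon$ moments [BPR2]. Question 1.6 of [BPR2] asks for the minimal moment assumption.
- For $s=1$, $d\ge2$, Aru and Powell [AP] need only the Markov property with scaling in balls, zero boundary conditions and fourth moments.
- For $0<s\le1$, $d\ge2$, Aru and Woessner [AW] give a martingale-type characterisation. They assume uniform fourth moment bounds, a weak form of scaling and zero boundary conditions. For $s<1$ they also assume a Poisson kernel formula for the harmonic part. They explain that their method stops at $s=1$ because the mean value property fails beyond it.

### 1.2 Definitions

Let $V=C^\infty(\mathbb R^d)$ with its Fréchet topology, and let $\mathcal D(U)=C_c^\infty(U)$. A *field* is a random element of $V'$, the space of compactly supported distributions. Constants count as Gaussian variables. The open unit ball is $\mathbb B$. For a ball $B=B(a,r)$, put $g_B(x)=g(a+rx)$.

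Fix $s\in\mathbb R$. Let $n\ge0$ be the least integer with $s+n+d/2>0$, and let $\mathcal P$ be the space of polynomials of degree less than $n$. Write $V_0'$ and $\mathcal D_0(U)$ for the elements of $V'$ and $\mathcal D(U)$ that annihilate $\mathcal P$. If $s>-d/2$, then $\mathcal P=\{0\}$ and these subscripts can be ignored. Set

$$\mathcal E(T,T')=(2\pi)^{-d}\int|\eta|^{2s}\,\hat T(\eta)\overline{\hat T'(\eta)}\,d\eta,\qquad \|T\|^2=\mathcal E(T,T).$$

We call $T\in V_0'$ *$s$-harmonic in $U$* if $\mathcal E(T,f)=0$ for all $f\in\mathcal D_0(U)$. For $s>-d/2$ this means that $(-\Delta)^sT=0$ in $U$.

Let $H_B$ be the Hilbert space of $T\in V'_0$ supported in $\bar B$ with $\|T\|<\infty$. It embeds continuously in the Sobolev space $H^s$. The subspace $\mathcal D_0(B)$ is dense in it, as one sees by contracting towards the centre and mollifying. For $g\in V$, define $G_Bg\in H_B$ by $\mathcal E(G_Bg,T)=(T,g)$ for all $T\in H_B$.

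The fractional Gaussian field $h_s$ in $\mathbb B$ is the centred Gaussian field with covariance $(G_{\mathbb B}g,g')$. For $s\ge0$ this is the zero-boundary field of [LSSW].

**Definition.** A field $h$ is *$s$-Markov in a ball $B$* if
$$h\overset{d}{=}h^B+\varphi^B,$$
where $h^B$ and $\varphi^B$ are independent $V_0'$-valued fields, $h^B$ is supported in $\bar B$, and $\varphi^B$ is $s$-harmonic in $B$.

A field $h$ supported in $\bar{\mathbb B}$ has *property $(M_s)$* if it is $s$-Markov in every ball $B=B(a,r)\Subset\mathbb B$, with
$$\big((h^B,g)\big)_{g\in V}\overset{d}{=}\big(r^{s+d/2}(h,g_B)\big)_{g\in V}.\tag{1}$$

For $s=1$ this is the Markov property with scaling of [AP].

### 1.3 New results

**Theorem 1.** *Let $d\ge1$ and $s\in\mathbb R$, and let $h$ have property $(M_s)$. If $s\in\mathbb Z$, assume also that*
$$\mathbb P(|(h,g)|>t)=o(t^{-p})\quad\text{as }t\to\infty,\text{ for each }g\in V,\tag{T}$$
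*where $p=2d/(d+2|s|)$, except that $p=2$ when $d=1$ and $s<0$. Then*
$$h\overset{d}{=}\sigma h_s+\mu,$$
*where $\sigma\ge0$ is a constant and $\mu\in V_0'$ is deterministic, supported in $\bar{\mathbb B}$ and $s$-harmonic in $\mathbb B$. Conversely, every such field satisfies $(M_s)$ and (T).*

*For integers $s\ge1$, and for integers $s\le-1$ when $d\ge2$, the statement becomes false if $o$ is replaced by $O$ in (T).*

In particular, if $h$ is also symmetric or centred, it is a multiple of $h_s$.

For non-integer $s>0$ we can also dispense with scaling and translation invariance, in any bounded open set.

**Theorem 2.** *Let $s>0$ with $s\notin\mathbb Z$, let $D\subset\mathbb R^d$ be bounded and open, and let $h$ be $s$-Markov in every ball $B\Subset D$. Then $(-\Delta)^sh$ is Gaussian in $D$.*

*If moreover $h\in H^{s-d/2-1}_{\rm loc}(D)$ almost surely, then the covariance of $(-\Delta)^sh$ in $D$ is $\sigma^2\mathcal E$ for a constant $\sigma\geq0$. Consequently $h=\sigma h_s^D+Y$, where $h_s^D$ is a zero-boundary $\mathrm{FGF}_s$ in $D$ and $(-\Delta)^sY$ is deterministic in $D$. The Sobolev exponent cannot be lowered.*

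The last result answers [BPR2, Question 1.6]: no moments are needed.

**Theorem 3.**

*(i) Let $d\ge2$ and let $h$ have property $(M_1)$. Assume the boundary condition of [AP] in probability only. That is, $(h,g_k)\to0$ in probability whenever $0\le g_k\in\mathcal D(\mathbb B)$ have bounded mass, have supports approaching $\partial\mathbb B$, and satisfy $g_k(x)\le Cg_k(y)$ for $|x|=|y|$, with $C$ independent of $k$. Then $h|_{\mathbb B}$ is a multiple of the zero-boundary GFF.*

*(ii) For each proper simply connected domain $D\subset\mathbb C$, let $h^D$ be a linear process on $\mathcal D(D)$ that is continuous in probability. Assume conformal invariance and the domain Markov property, as in [BPR2, Assumptions 1.1(iii),(iv)]. Assume that $(h^D,g_k)\to0$ in probability whenever $g_k\ge0$, the supports approach $\partial D$, and $g_k\to0$ in $H^{-1}(D)$. Then $h^D$ is a multiple of the zero-boundary GFF.*

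Like [BPR1, BPR2, AP], we assume that the two parts of the Markov decomposition are independent. The hypothesis in [AW] is weaker in that one respect, so their theorems are not special cases of ours.

### 1.4 Method

The key idea of [AP] is to use Green's identity to find observables that annihilate the harmonic part of the decomposition in a ball. The Markov property then becomes a statement of independence, which forces Gaussianity. In [AP] the observables are increments of radial processes, and fourth moments are needed to rule out jumps.

We use all observables $(-\Delta)^sf$ with $f$ supported in the ball. We encode the resulting independence as difference equations for the logarithm of the characteristic functional, as in the proof of the Darmois–Skitovich theorem [KLR]. For non-integer $s$, unique continuation makes the relevant third differences vanish. For integer $s$, they split into local terms, which scaling and (T) make negligible.

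## 2. Preliminaries

For $f\in\mathcal D_0(\mathbb R^d)$ define
$$Lf(x)=(2\pi)^{-d}\int\Big(e^{ix\cdot\eta}-\sum_{0\le j<n}\frac{(ix\cdot\eta)^j}{j!}\Big)|\eta|^{2s}\hat f(\eta)\,d\eta .$$
Since $\hat f(\eta)=O(|\eta|^n)$, this defines a continuous map into $V$. It is $(-\Delta)^s$ when $n=0$. We have
$$(T,Lf)=\mathcal E(T,f)\quad(T\in V_0'),\qquad (Lf)_B=r^{-2s}L(f_B)\pmod{\mathcal P}.\tag{2}$$

Let $O_B\subset V$ consist of the functions that vanish near $\bar B$. Write $\delta_vF(u)=F(u+v)-F(u)$.

Let $h'$ be an independent copy of $h$, and put
$$\Phi(g)=\mathbb Ee^{i(h-h',g)}=|\mathbb Ee^{i(h,g)}|^2 .$$
This function is continuous on $V$. Define $\Phi_B$ and $\Psi_B$ in the same way from $h^B$ and $\varphi^B$. If $h$ is $s$-Markov in $B$, then
$$\Phi=\Phi_B\Psi_B,\qquad \delta_g\Phi_B=0\ \ (g\in O_B),\qquad\delta_{Lf}\Psi_B=0\ \ (f\in\mathcal D_0(B)).\tag{3}$$

We often use Cramér's theorem: if a sum of two independent real random variables is Gaussian, then so is each summand.

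Fix a lattice $\Gamma$ and $\chi\in\mathcal D(\frac14\mathbb B)$ with $\sum_{z\in\Gamma}\chi(\cdot-z)=1$. The *partition at scale $r$* consists of the functions $\chi_i=\chi((\cdot-a_i)/r)$ and the balls $B_i=B(a_i,r)$, for $a_i\in r\Gamma$.

**Lemma 4.** *Let $B\Subset\mathbb B$ and let $T\in V_0'$ be supported in $\bar B$. If $|\mathcal E(T,f)|\le C\|f\|$ for all $f\in\mathcal D_0(\mathbb B)$, then $\|T\|\le C$.*

*Proof.* Let $\rho$ be a smooth even probability density with small support, and take $f=T*\rho*\rho$. Then
$$\|T*\rho\|^2=\mathcal E(T,f)\le C\|f\|\le C\|T*\rho\|<\infty.$$
Shrink the support of $\rho$ and apply Fatou's lemma. ∎

The next lemma is immediate when $n=0$.

**Lemma 5.** *(i) If a connected open set $U$ is the union of a family of balls $B$, then the spaces $\mathcal D_0(B)$ span $\mathcal D_0(U)$.*

*(ii) A continuous linear functional on $\mathcal D_0(\mathbb B)$ is zero if it vanishes on all $\partial^\alpha\phi$ with $|\alpha|=n$ and $\phi\in\mathcal D(\mathbb B)$.*

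*Proof.* (i) Take a linear functional on $\mathcal D(U)$ that vanishes on every $\mathcal D_0(B)$. On each $\mathcal D(B)$ it is integration against an element of $\mathcal P$. These polynomials agree on overlaps, so they are all equal. By a partition of unity, the functional vanishes on $\mathcal D_0(U)$.

(ii) Extend the functional to a distribution on $\mathbb B$. Its derivatives of order $n$ vanish, so it lies in $\mathcal P$. ∎

## 3. Gaussianity for non-integer order

In this section $s>0$ and $s\notin\mathbb Z$. The first lemma is a form of the known unique continuation property of $(-\Delta)^s$, which goes back to Riesz [R]; see also [GSU]. We include a proof.

**Lemma 6.** *If the balls $B$ and $B'$ have disjoint closures, then $O_B+L\mathcal D(B')$ is dense in $V$.*

*Proof.* Translate so that $0\in B'$. Let $T\in V'$ annihilate this subspace. Then $T$ is supported in $\bar B$. Off the diagonal, the kernel of $L$ is a nonzero multiple of $|x-y|^{-\beta}$, where $\beta=d+2s$. Hence $(T,|x-\cdot|^{-\beta})=0$ for $x\in B'$.

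We claim that
$$\big(T,(x-\cdot)^\gamma|x-\cdot|^{-\beta-2k}\big)=0\qquad(x\in B',\ k\ge|\gamma|).$$
For $\gamma=0$, apply $\Delta_x$ repeatedly and use $\Delta|x|^{-b}=b(b+2-d)|x|^{-b-2}$. The coefficient is nonzero for $b\ge\beta$. The general case follows by induction on $|\gamma|$ from
$$\partial_j(x^\gamma|x|^{-b})=\gamma_jx^{\gamma-e_j}|x|^{-b}-b\,x^{\gamma+e_j}|x|^{-b-2}.$$

Taking $x=0$ and $k=|\gamma|$ shows that $T$ annihilates $|y|^{-\beta}q(y/|y|^2)$ for every polynomial $q$. Inversion is a diffeomorphism of $\mathbb R^d\setminus\{0\}$, and polynomials are dense in $C^\infty(\mathbb R^d\setminus\{0\})$. So $T=0$, and the Hahn–Banach theorem gives the result. ∎

Let $\mathcal U\subset V$ be a convex symmetric open neighbourhood of $0$ on which $\Phi>0$, and put $\psi=\log\Phi$ there. Call a tuple $(v_1,\dots,v_k)$ in $V$ *null* if
$$\delta_{t_1v_1}\cdots\delta_{t_kv_k}\psi(u)=0$$
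for all $u\in V$ and $t_j\in\mathbb R$ such that the $2^k$ points involved lie in $\mathcal U$. Permuting a null tuple, or appending an entry to it, gives a null tuple.

**Lemma 7.** *For fixed $v_2,\dots,v_k$, the set of $v$ such that $(v,v_2,\dots,v_k)$ is null is a closed linear subspace of $V$.*

*Proof.* Fix $t_2,\dots,t_k$. The function $F=\delta_{t_2v_2}\cdots\delta_{t_kv_k}\psi$ is continuous on a convex open set $\mathcal U'$. The condition on $v$ is that $F$ is constant on every segment of $\mathcal U'$ parallel to $v$. This is preserved by scalar multiples and limits.

Suppose that it holds for $v$ and $v'$. For $u\in\mathcal U'$ and small $t$,
$$F(u+tv+tv')=F(u+tv)=F(u).$$
So $F$ is locally constant, hence constant, on segments parallel to $v+v'$. ∎

**Proposition 8.** *Let $h$ be $s$-Markov in every ball $B\Subset D$, where $D$ is open. For every $f\in\mathcal D(D)$ and $v,w\in V$, the triple $(Lf,v,w)$ is null, and $(h,Lf)$ is Gaussian.*

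*Proof.* By (3), the pair $(Lf,g)$ is null whenever $B\Subset D$, $f\in\mathcal D(B)$ and $g\in O_B$.

Let $f\in\mathcal D(B)$ and $v\in V$. Choose a ball $B'\Subset D\setminus\bar B$, and write $v=v_1+v_2$ with $v_1\in O_B$ and $v_2\in O_{B'}$. For $f'\in\mathcal D(B')$, the pairs $(Lf,v_1)$ and $(Lf',v_2)$ are null. By Lemma 7, $(Lf,v,Lf')$ is null. Also $(Lf,v,g)$ is null for $g\in O_B$.

Lemmas 6 and 7 now show that $(Lf,v,w)$ is null for every $w\in V$. A partition of unity extends this to all $f\in\mathcal D(D)$.

Take $v=w=Lf$. The continuous even function $t\mapsto\psi(tLf)$ has zero third differences near $0$, so it equals $-ct^2$ there. Thus $(h-h',Lf)$ has the moments of a Gaussian variable, and is therefore Gaussian. By Cramér's theorem, so is $(h,Lf)$. ∎

## 4. Gaussianity for integer order

### 4.1 A criterion

Let $m\ge0$ be an integer, and put $\Lambda=(-\Delta)^m$ and $p=2d/(d+2m)$. Let $\xi$ be a linear process on $\mathcal D(\mathbb B)$, continuous in probability, such that $\Theta(f)=\mathbb Ee^{i\xi(f)}$ is real and nonnegative. Consider the following conditions, in which $B=B(a,r)\Subset\mathbb B$ is arbitrary.

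- **(a)** $\Theta(f)=\Theta(r^{d/2-m}f_B)$ for $f\in\mathcal D(B)$.
- **(b)** $\Theta>0$ everywhere, and $\theta=\log\Theta$ satisfies $\delta_f\delta_v\theta=0$ whenever $f\in\mathcal D(B)$, $v\in\mathcal D(\mathbb B)$ and $\Lambda v\in O_B$.
- **(c)** $\mathbb P(|\xi(f)|>t)=o(t^{-p})$ for each $f$.

**Proposition 9.** *Under (a)–(c), every $\xi(f)$ is Gaussian.*

We need an estimate and a localisation procedure. Let $Z$ be the Fréchet space of smooth functions supported in $\frac34\bar{\mathbb B}$.

**Lemma 10.** *Assume (c), and let $\mathcal K\subset Z$ be bounded. Then, uniformly over $f_0,\dots,f_3\in\mathcal K$,*
$$\delta_{\lambda f_1}\delta_{\lambda f_2}\delta_{\lambda f_3}\theta(\lambda f_0)=o(\lambda^p)\qquad(\lambda\downarrow0).$$

*Proof.* The space $L^{p,\infty}$, with quasi-norm $\sup_t t\,\mathbb P(|Y|>t)^{1/p}$, is a complete metrisable topological vector space. The map $\xi:Z\to L^{p,\infty}$ has closed graph, so it is continuous.

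By Arzelà–Ascoli, $\mathcal K$ is precompact. So for each $\varepsilon>0$, the set $\xi(\mathcal K)$ has a finite $\varepsilon$-net $\{\xi(g_j)\}$ in $L^{p,\infty}$. Therefore
$$\omega(t):=\sup_{f\in\mathcal K}t^p\,\mathbb P(|\xi(f)|>t)\le\max_jt^p\,\mathbb P(|\xi(g_j)|>t/2)+(2\varepsilon)^p .$$
Hence $\omega$ is bounded and tends to $0$ at infinity. Since $p\le2$, dominated convergence gives
$$\begin{aligned}|\delta_{\lambda f_1}\delta_{\lambda f_2}\delta_{\lambda f_3}\Theta(\lambda f_0)|&\le\mathbb E\prod_{j=1}^3|e^{i\lambda\xi(f_j)}-1|\le8\sum_{j=1}^3\mathbb E\min(1,|\lambda\xi(f_j)|^3)\\&\le72\lambda^p\int_0^1x^{2-p}\omega(x/\lambda)\,dx=o(\lambda^p).\end{aligned}$$

The moments of $\xi(f)$ of order $3p/4$ are bounded on bounded subsets of $Z$. On such sets $1-\Theta(\lambda f)=O(\lambda^{3p/4})$, and so $\theta(\lambda f)=\Theta(\lambda f)-1+O(\lambda^{3p/2})$. We may therefore replace $\Theta$ by $\theta$ in the estimate. ∎

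**Localisation.** Choose $\zeta_1\in\mathcal D(\frac12\mathbb B)$ equal to $1$ near $\frac14\bar{\mathbb B}$, and $\zeta_2\in\mathcal D(\frac34\mathbb B)$ equal to $1$ near $\frac12\bar{\mathbb B}$. Let $E$ be a fundamental solution of $\Lambda$. Then
$$S_jg=\zeta_j\,\big(E*(\zeta_jg)\big),\qquad j=1,2,$$
defines continuous linear maps $C^\infty(\mathbb B)\to Z$.

Given $B=B(a,r)\Subset\mathbb B$ and $u\in\mathcal D(\mathbb B)$, define $u^{[j]}\in\mathcal D(B)$ by $(u^{[j]})_B=r^{2m}S_j((\Lambda u)_B)$. Then
$$\Lambda u^{[j]}=\Lambda u\ \text{ near }\bar B(a,jr/4),\qquad r^{d/2-m}(u^{[j]})_B=r^{d/p}S_j((\Lambda u)_B).\tag{4}$$

*Proof of Proposition 9.* The translations that leave a function invariant form a group. Splitting $w$ by a partition of unity, we therefore deduce from (b) that
$$\delta_w\delta_v\delta_z\theta=0\quad\text{if}\quad\operatorname{supp}w\cap\operatorname{supp}\Lambda v\cap\operatorname{supp}\Lambda z=\emptyset.\tag{5}$$

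Fix $f\in\mathcal D(\mathbb B)$ and $t\in\mathbb R$. Choose $\zeta\in\mathcal D(\mathbb B)$ equal to $1$ on an open neighbourhood $\Omega$ of $\operatorname{supp}f$. In the partition at scale $r$, enumerate the $O(r^{-d})$ indices for which $B_i$ meets $\operatorname{supp}f$. Take $r$ so small that all these balls satisfy $B_i\Subset\Omega$. Put
$$v_i=\zeta\,\big(E*(\chi_i\Lambda f)\big),\qquad u_i=tf+\sum_{k<i}v_k .$$
Then $\sum_iv_i=f$, and $\Lambda v_i=\chi_i\Lambda f$ on $\Omega$. Telescoping gives
$$\delta_f^3\theta(tf)=\sum_i\delta_f^2\delta_{v_i}\theta(u_i).\tag{6}$$

Fix $i$ and localise in $B_i$. For any $w\in\mathcal D(\Omega)$, (4) and (5) show that $\delta_w\delta_{v_i}\theta$ is invariant under translation by $u_i-u_i^{[1]}$ and by $f-f^{[1]}$. Applying this with $w=f$ and then with $w=f^{[1]}$ gives the first two equalities in
$$\delta_f^2\delta_{v_i}\theta(u_i)=\delta_{f^{[1]}}\delta_f\delta_{v_i}\theta(u_i^{[1]})=\delta_{f^{[1]}}^2\delta_{v_i}\theta(u_i^{[1]})=\delta_{f^{[1]}}^2\delta_{v_i^{[2]}}\theta(u_i^{[1]}).$$
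The last equality follows from (b): $f^{[1]}$ is supported in $B(a_i,r/2)$, and $\Lambda(v_i-v_i^{[2]})$ vanishes near the closure of that ball.

All functions in the last expression lie in $\mathcal D(B_i)$. Put $\lambda=r^{d/p}$. By (a) and (4), that expression equals $\delta_{\lambda f_1}^2\delta_{\lambda f_2}\theta(\lambda f_0)$, where
$$f_0=S_1((\Lambda u_i)_{B_i}),\qquad f_1=S_1((\Lambda f)_{B_i}),\qquad f_2=S_2((\Lambda v_i)_{B_i}).$$

On $\Omega$ we have $\Lambda u_i=(t+\sum_{k<i}\chi_k)\Lambda f$, and only boundedly many $\chi_k$ are nonzero on $B_i$. Hence $f_0,f_1,f_2$ lie in a bounded subset of $Z$ that does not depend on $i$ or $r$.

By Lemma 10, each term of (6) is $o(r^d)$, uniformly in $i$. Letting $r\to0$ gives $\delta_f^3\theta(tf)=0$. This also holds for every multiple of $f$. So the continuous even function $t\mapsto\theta(tf)$ has zero third differences, and equals $-ct^2$. ∎

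### 4.2 Verifying the criterion

We first need a way to show that characteristic functionals have no zeros.

**Lemma 11.** *Let $W$ be a vector space and let $F:W\to[0,1]$ satisfy $F(0)=1$. Suppose we are given factorisations $F=F_BF^B$, indexed by $B$, into nonnegative functions that are continuous on finite-dimensional subspaces. Suppose that $F^B$ is invariant under translation by a subspace $W_B$, and that for each $u\in W$ the spaces $W_B$ with $F_B(u)>0$ span $W$. Then $F>0$.*

*Proof.* Given $u,f\in W$, write $f=\sum_{k=1}^Nf_k$ with $f_k\in W_{B_k}$ and $F_{B_k}(u)>0$. Put $u_k=u+t\sum_{j\le k}f_j$. For small $t$, the function $F_{B_k}$ is positive at $u_{k-1}$ and $u_k$, while $F^{B_k}$ takes the same value at both points. Thus $F(u+tf)=0$ if and only if $F(u)=0$.

It follows that $\{t\in\mathbb R:F(tf)=0\}$ is open and closed. It does not contain $0$, so it is empty. ∎

Now let $h$ have property $(M_s)$ with $s\in\mathbb Z$, and let $m=|s|$.

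**Case $s=m\ge0$.** Put $\xi(f)=(h-h',\Lambda f)$. Then
$$\Theta(u)=\Phi_B(\Lambda u)\Psi_B(\Lambda u).\tag{7}$$
For $f\in\mathcal D(B)$ we have $\Theta(f)=\Phi_B(\Lambda f)$, so (1) gives (a).

For positivity, fix $u$ and $a\in\mathbb B$, and localise in $B=B(a,r)$. With $B'=B(a,r/4)$, (3), (4) and (a) give
$$\Phi_{B'}(\Lambda u)=\Phi_{B'}(\Lambda u^{[1]})\ge\Theta(u^{[1]})=\Theta\big(r^{d/p}S_1((\Lambda u)_B)\big)\longrightarrow1\quad(r\to0).$$
Lemma 11, with $W_B=\mathcal D(B)$, shows that $\Theta>0$.

Taking logarithms in (7) now gives (b), because $\delta_v$ kills the first term and $\delta_f$ kills the second. Finally, (T) gives (c). By Proposition 9 and Cramér's theorem, $(h,\Lambda f)$ is Gaussian for all $f\in\mathcal D(\mathbb B)$.

**Case $s=-m<0$, $d\ge2$.** Put $\xi(f)=(h-h',f)$. Since $n\le m$, every $f\in\mathcal D(B)$ satisfies $\Lambda f\in\mathcal D_0(B)$ and $L\Lambda f=f$ modulo $\mathcal P$. Hence $(\varphi^B,f)=0$, and (1) gives (a).

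On $W=\mathcal D_0(\mathbb B)$ put $F(g)=\Phi(Lg)=\Phi_B(Lg)\Psi_B(Lg)$, so that $\Theta(f)=F(\Lambda f)$. For a fixed centre $a$, Taylor's formula gives $r^{s+d/2}(Lg)_B=O(r^{s+d/2+n})$ in $V$ modulo $\mathcal P$. So $\Phi_B(Lg)\to1$ as $r\to0$. Lemmas 5(i) and 11, with $W_B=\mathcal D_0(B)$, give $F>0$.

Let $f\in\mathcal D(B)$ and $\Lambda v\in O_B$. The set $\mathbb B\setminus\bar B$ is connected. By Lemma 5(i), $\Lambda v=\sum_kg_k$ with $g_k\in\mathcal D_0(B_k)$ and $B_k\Subset\mathbb B\setminus\bar B$. Since $f\in O_{B_k}$, (3) gives $\delta_{\Lambda f}\delta_{g_k}\log F=0$ for each $k$. Hence $\delta_{\Lambda f}\delta_{\Lambda v}\log F=0$, which is (b).

Again (T) gives (c). So $(h,f)$ is Gaussian for all $f\in\mathcal D(\mathbb B)$.

**Case $s=-m<0$, $d=1$.** Here $n=m$. Every $T\in V_0'$ is the $m$-th derivative of a unique $T^\flat\in V'$, which is supported in the convex hull of $\operatorname{supp}T$. Moreover $\mathcal E(T,\phi^{(m)})=(T^\flat,\phi)$. Applying $T\mapsto T^\flat$ to the Markov decompositions shows that $h^\flat$ satisfies $(M_0)$, and (T) with $p=2$. By the first case, $(h,f)=(-1)^m(h^\flat,f^{(m)})$ is Gaussian for all $f\in\mathcal D(\mathbb B)$.

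## 5. Proof of Theorem 1

### Step 1: the whole field is Gaussian

There is $\tau\ge0$ such that $(h,(-\Delta)^\tau f)$ is Gaussian for all $f\in\mathcal D(\mathbb B)$. For $s\in\mathbb Z$, Section 4 gives this with $\tau=\max(s,0)$. For $s\notin\mathbb Z$, take $\tau=s+j>0$ with $j\ge n$ an integer. Then $s$-harmonic distributions are $\tau$-harmonic, so Proposition 8 applies with order $\tau$.

Fix $B\Subset\mathbb B$. By Cramér's theorem, $(h^B,g)$ is Gaussian for every $g\in(-\Delta)^\tau\mathcal D(\mathbb B)+O_B$. This subspace is dense in $V$, by Hahn–Banach and Lemma 4 with order $\tau$ and $C=0$. Limits of Gaussian variables are Gaussian, so $h^B$ is a Gaussian field. By (1), so is $h$.

Let $\mu$ and $K$ be the mean and covariance of $h$. They vanish on $\mathcal P$. They are continuous on $V$, because almost sure convergence in a Gaussian space implies convergence in $L^2$.

Let $K_B$ be the covariance of $h^B$. The decomposition gives $K_B\le K$ as quadratic forms. Together with (1) and (2), it also gives
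$$K(Lf,g)=K_B(Lf,g)=r^dK(L(f_B),g_B)\qquad(f\in\mathcal D_0(B),\ g\in V).\tag{8}$$

### Step 2: a Riemann sum

Let $\phi\in\mathcal D(\mathbb B)$, $g\in V$ and $|\alpha|=n$. For small $r$, the partition at scale $r$ and (8) give
$$K(L\partial^\alpha\phi,g)=\sum_ir^d\,K\big(L\partial^\alpha(\chi\,\phi_{B_i}),\,r^{-n}g_{B_i}\big),$$
where the sum is over those $B_i$ that meet $\operatorname{supp}\phi$. Uniformly in $i$, and in every seminorm, we have $\chi\phi_{B_i}=\phi(a_i)\chi+O(r)$ and
$$r^{-n}g_{B_i}(x)=\sum_{|\beta|=n}\partial^\beta g(a_i)\frac{x^\beta}{\beta!}+O(r)\pmod{\mathcal P}.$$
Letting $r\to0$, we obtain
$$K(L\partial^\alpha\phi,g)=\int\phi\;q_\alpha(\partial)g,$$
where $q_\alpha$ is a homogeneous polynomial of degree $n$ that does not depend on $\phi$ or $g$.

Replacing $\phi$ by $\partial^\beta\phi$ with $|\beta|=n$ shows that $\eta^\beta q_\alpha(\eta)=\eta^\alpha q_\beta(\eta)$. Hence $q_\alpha=(-1)^nc\,\eta^\alpha$ for a single constant $c$. This is immediate if $n=0$ or $d=1$. Otherwise, taking $\alpha=ne_1$ and $\beta=ne_2$ shows that $\eta_1^n$ divides $q_{ne_1}$, which suffices.

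By Lemma 5(ii), $K(Lf,g)=c\,(f,g)$ for all $f\in\mathcal D_0(\mathbb B)$. Taking $g=Lf$ shows that $c\ge0$. With $c=\sigma^2$, we have proved
$$K(Lf,g)=\sigma^2(f,g)\qquad(f\in\mathcal D_0(\mathbb B),\ g\in V).\tag{9}$$

### Step 3: the covariance

Fix $B\Subset\mathbb B$ and $g\in V$. The distribution $T=K_B(g,\cdot)\in V_0'$ is supported in $\bar B$. For $f\in\mathcal D_0(\mathbb B)$, Cauchy–Schwarz, $K_B\le K$ and (9) give
$$|\mathcal E(T,f)|=|K_B(g,Lf)|\le\sigma K_B(g,g)^{1/2}\|f\|.$$
By Lemma 4, $T\in H_B$. This is why no boundary condition is needed.

For $f\in\mathcal D_0(B)$, (8) and (9) give $\mathcal E(T,f)=\sigma^2(f,g)$. By density, $T=\sigma^2G_Bg$. Thus $K_B(g,g')=\sigma^2(G_Bg,g')$.

The map $T\mapsto r^{s-d/2}T((\cdot-a)/r)$ is an isometry from $H_{\mathbb B}$ onto $H_B$. Therefore
$$(G_Bg,g')=r^{2s+d}(G_{\mathbb B}g_B,g'_B).\tag{10}$$
Comparing with (1) gives $K(g,g')=\sigma^2(G_{\mathbb B}g,g')$. So $h\overset d=\sigma h_s+\mu$.

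### Step 4: the mean

For $|\alpha|=n$, define a distribution on $\mathbb B$ by $\ell_\alpha(\phi)=(\mu,L\partial^\alpha\phi)$. By (1) and (2),
$$\ell_\alpha(\phi)=r^{d/2-s-n}\ell_\alpha(\phi_B)\qquad(\phi\in\mathcal D(B)).$$
Translating $\phi$ and $B$ together shows that $\nabla\ell_\alpha=0$. So $\ell_\alpha$ is a constant $c_\alpha$, and the identity becomes $c_\alpha r^d=c_\alpha r^{d/2-s-n}$. Since $s+n+d/2>0$, we get $c_\alpha=0$. By Lemma 5(ii), $\mu$ is $s$-harmonic in $\mathbb B$.

### Step 5: converse and sharpness

The decomposition $H_{\mathbb B}=H_B\oplus H_B^\perp$ splits $h_s$ into two independent Gaussian fields. The first satisfies (1), by (10). The second annihilates $Lf$ for $f\in\mathcal D_0(B)$, so it is $s$-harmonic in $B$. If $\mu$ is $s$-harmonic in $\mathbb B$, let $\mu^B$ be its rescaled copy as in (1). Then $\mu-\mu^B$ is $s$-harmonic in $B$. Hence $\sigma h_s+\mu$ has property $(M_s)$. It satisfies (T) because it is Gaussian.

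Now let $m\ge1$ and $p=2d/(d+2m)<2$. Let $N$ be symmetric $p$-stable white noise, so that
$$\mathbb E\exp\Big(i\int g\,dN\Big)=\exp\Big(-\int|g|^p\Big).$$
By Minlos' theorem, $1_AN$ is a field for each bounded Borel set $A$. The decomposition
$$1_{\mathbb B}N=1_BN+1_{\mathbb B\setminus B}N$$
has independent terms, and the second vanishes in $B$. Moreover $(1_BN,g)\overset d=r^{d/p}(1_{\mathbb B}N,g_B)$, and $d/p=m+d/2$.

So $1_{\mathbb B}N$ has property $(M_m)$. Applying $(-\Delta)^m$ to the decomposition shows that $(-\Delta)^m(1_{\mathbb B}N)$ has property $(M_{-m})$. Both fields have tails $O(t^{-p})$, and neither is Gaussian. ∎

## 6. Proof of Theorem 2

By Proposition 8, $X(f)=(h,Lf)$ is a Gaussian process on $\mathcal D(D)$. It remains to identify its covariance.

**The covariance is given by a differential operator.** Let $f\in\mathcal D(D)$ and $g\in V$. Restrict $\psi$ to any finite-dimensional subspace containing $Lf$ and $g$. By Proposition 8, the distributional derivative $\partial_{Lf}\psi$ is affine there. Hence
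$$C(f,g):=-\tfrac12\,\partial_g\partial_{Lf}\psi$$
is a constant. When $Lf,g\in\frac12\mathcal U$, it equals $\frac12[\psi(Lf)+\psi(g)-\psi(Lf+g)]$. So $C$ is a well-defined continuous bilinear form, and
$$C(f,Lf')=\operatorname{Cov}(X(f),X(f'))=C(f',Lf).\tag{11}$$

By (3) and a partition of unity, $C(f,g)=0$ when $f$ and $g$ have disjoint supports. Thus the Schwartz kernel of $C$ is supported on the diagonal. By [H, Theorem 5.2.3], such a form is $C(f,g)=(Ag,f)$, where $A=\sum_\alpha b_\alpha\partial^\alpha$ is a locally finite sum with coefficients $b_\alpha\in\mathcal D'(D)$.

**The coefficients are smooth.** Take balls $B,B'\Subset D$ with disjoint closures. For $f'\in\mathcal D(B')$, the distribution $T=C(f',\cdot)$ is supported in $\bar B'$. By (11), $ALf'=LT$ in $B$, and $LT$ is smooth there.

Fix $x_0\in B$, and let $k$ bound the order of $A$ on $B$. By Lemma 6, the $k$-jets at $x_0$ of the functions $Lf'$ fill the space of all $k$-jets. Choose $f'_j\in\mathcal D(B')$ such that the square matrix $(\partial^\alpha Lf_j')_{|\alpha|\le k,\,j}$ is invertible near $x_0$. Solving for the $b_\alpha$ in terms of the smooth functions $ALf_j'$ shows that they are smooth near $x_0$.

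**The order is zero.** Suppose that $A\neq0$ has order exactly $k$ on $B$. Choose a real $\phi\in\mathcal D(B)$ such that the polynomial
$$q(\eta)=\sum_{|\alpha|=k}(i\eta)^\alpha\int b_\alpha\phi^2$$
is not zero. Extend $X$ and $C$ complex-linearly, and put $f_\eta(x)=\phi(x)e^{i\eta\cdot x}$. Fourier inversion gives, uniformly in $x$ as $|\eta|\to\infty$,
$$\partial^\alpha Lf_\eta=(i\eta)^\alpha|\eta|^{2s}f_\eta+O(|\eta|^{2s+|\alpha|-1}).$$
Therefore
$$\mathbb E|X(f_\eta)-\mathbb EX(f_\eta)|^2=C(\bar f_\eta,Lf_\eta)=|\eta|^{2s}q(\eta)+O(|\eta|^{2s+k-1}).\tag{12}$$
It follows that $q\ge0$, so $k$ is even.

The regularity assumption and the pseudolocality of $L$ give $\phi Lh\in H^{-s-d/2-1}$ almost surely. A Gaussian element of a separable Hilbert space has a finite second moment. Hence
$$\int(1+|\eta|)^{-2s-d-2}\,\mathbb E|X(f_\eta)|^2\,d\eta<\infty.$$
By (12), this forces $\int_1^\infty\rho^{k-3}d\rho<\infty$, so $k<2$. Thus $k=0$, and $A$ is multiplication by a smooth function $b$.

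**Conclusion.** For $f,f'$ with disjoint supports, (11) reads
$$\iint(b(x)-b(y))|x-y|^{-d-2s}f(x)f'(y)\,dx\,dy=0.$$
So $b$ is a constant, which must be nonnegative. Writing $b=\sigma^2$, the covariance of $X$ is $\sigma^2\mathcal E$.

If $\sigma=0$, take $Y=h$. Otherwise $(X-\mathbb EX)/\sigma$ extends to an isonormal Gaussian process on the completion of $\mathcal D(D)$ under $\|\cdot\|$. This defines a zero-boundary field $h_s^D$ with $\sigma(h_s^D,Lf)=X(f)-\mathbb EX(f)$, as required.

For sharpness, $\partial_1h_s^D$ is $s$-Markov in every ball $B\Subset D$, by differentiating the decomposition of $h_s^D$. Since $h_s^D\in H^t$ for all $t<s-d/2$, this field lies in $H^t$ for all $t<s-d/2-1$. Its process $X$ has covariance $\mathcal E(\partial_1f,\partial_1f')$, which is not a multiple of $\mathcal E$. ∎

## 7. Proof of Theorem 3

In case (ii), write $h=h^{\mathbb B}$. For each $B\Subset\mathbb B$, the hypotheses give an independent decomposition $h=h^B+\varphi^B$ of linear processes on $\mathcal D(\mathbb B)$. Here $\varphi^B$ is harmonic in $B$, while $h^B$ vanishes on test functions supported outside $B$ and satisfies (1) for $g\in\mathcal D(B)$.

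These properties and continuity in probability are all that Section 4.2 used to prove (a) and (b) when $s=1$. So in both cases $\xi(f)=(h-h',-\Delta f)$ satisfies (a) and (b) with $m=1$. We now deduce (c) from the boundary condition.

Call a family $g_r\in\mathcal D(\mathbb B)$, $r\downarrow0$, *admissible* if for some constant $C$:

- $0\le g_r\le C/r$;
- $g_r$ is supported in $\{|x|\ge1-Cr\}$;
- $g_r(x)\le Cg_r(y)$ whenever $|x|=|y|$.

Such a family has bounded mass. The Poincaré inequality in the boundary shell gives $|\int g_ru|\le C'r^{1/2}\|\nabla u\|_{L^2}$ for $u\in H_0^1(\mathbb B)$, so $g_r\to0$ in $H^{-1}(\mathbb B)$. In both cases, therefore, $(h,g_r)\to0$ in probability.

Fix $f\in\mathcal D(\mathbb B)$. For small $r$, choose $N_r\ge cr^{1-d}$ balls $B(a_i,r)$ with disjoint closures and $|a_i|=1-2r$. Put
$$F_r=\sum_{i=1}^{N_r}r\,f((\cdot-a_i)/r).$$
Then $|\Delta F_r|\le M/r$ for some constant $M>0$. Choose a smooth radial function $b_r$, supported in $\{1-4r<|x|<1\}$, with $0\le b_r\le2M/r$ and $b_r=2M/r$ on $\{1-3r\le|x|\le1-r\}$.

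Both $b_r$ and $b_r-\Delta F_r$ are admissible. Subtracting, $\xi(F_r)\to0$ in probability. By (b), $\theta$ is additive over our disjoint balls. With (a), this gives
$$N_r\,\theta(r^{d/2}f)=\theta(F_r)\longrightarrow0.$$
Since $2(d-1)/d\ge2d/(d+2)=p$ for $d\ge2$, we obtain
$$1-\Theta(\lambda f)\le-\theta(\lambda f)=o(\lambda^{2(d-1)/d})=o(\lambda^p).$$
The truncation inequality
$$\mathbb P(|\xi(f)|>2/\lambda)\le\lambda^{-1}\int_{-\lambda}^\lambda(1-\Theta(tf))\,dt$$
gives (c). By Proposition 9 and Cramér's theorem, $(h,\Delta f)$ is Gaussian for every $f\in\mathcal D(\mathbb B)$.

**Case (i).** Section 5 gives $h\overset d=\sigma h_1+\mu$, with $\mu$ harmonic in $\mathbb B$. Fix $z\in\mathbb B$. Average the harmonic measures from $z$ on the spheres $\{|x|=\rho\}$ against a smooth probability density on $(1-2r,1-r)$ that is bounded by $2/r$. This produces an admissible family with $(\mu,g_r)=\mu(z)$. Gaussian variables that tend to $0$ in probability have means that tend to $0$. Hence $\mu(z)=0$.

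**Case (ii).** Fix $B\Subset\mathbb B$ and $g\in\mathcal D(B)$. Cutting off the logarithmic potential of $g$ gives $f\in\mathcal D(\mathbb B)$ with $-\Delta f=g$ near $\bar B$. Then $(h^B,g)=(h^B,-\Delta f)$ is Gaussian by Cramér's theorem. By scaling, $h$ is Gaussian on $\mathcal D(\mathbb B)$.

Its mean is a distribution, by continuity in probability. The mean is harmonic by Step 4 of Section 5, and it vanishes by the argument of case (i). By conformal invariance, every $h^D$ is a centred Gaussian process.

In particular, all moments are finite, and the boundary condition holds in $L^1$. The main theorem of [BPR2] states that the hypotheses of (ii) characterise multiples of the GFF if, in addition, the fields are centred, have a moment of some order greater than $1$, and satisfy the boundary condition in $L^1$. We have verified these three conditions, so the proof is complete. ∎
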